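\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{{\mathcal G}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Gnmp}{\G(n,m,p)}
\newcommand{\eps}{\varepsilon}
\newcommand{\gE}{\gamma_{\rm E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\title{The limit law of the cover time\\ of random intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time that a simple random walk needs to visit all vertices of the binomial random intersection graph $\Gnmp$. Its mean was known to first order when $np=\Theta(1)$ and the edge density exceeds the connectivity threshold by a bounded factor. We find its asymptotic distribution, and the asymptotics of its mean, for all $m(n)$ and $p(n)$ for which the graph is connected with probability bounded away from zero. Above the threshold the known formula for the mean remains valid whenever the edge density tends to zero. If the density is $o(1/\ln n)$, we prove Gumbel fluctuations and determine the second order term of the mean. For $np=O(1)$ we also find the limit law in the critical window of connectivity, where it is not Gumbel.
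\end{abstract}

{\bf keywords:} random intersection graph, random walk, cover time, Gumbel law.

\smallskip
MSC-class: 05C81, 05C80, 60F05.

\section{Introduction and results}

\subsection{Motivation}

An affiliation network is a union of cliques, one for each attribute that its actors may have. Co-authorship graphs and sensor networks with predistributed keys are of this kind. Large networks are often explored by random walks, so one would like to know how the cliques affect the duration of such an exploration.

Bloznelis, Jaworski and Rybarczyk \cite{BJR} answered this question to first order for random intersection graphs whose cliques have mean size $\Theta(1)$. Their theorem does not cover networks with large groups, and it does not describe the fluctuations of the exploration time. In this paper we treat cliques of every size and determine the fluctuations.

\subsection{The model}

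The graph $\G=\Gnmp$ of \cite{KSS} has a set $\V$ of $n$ vertices and a set $\W$ of $m$ attributes. Each pair $(v,w)\in\V\times\W$ is a \emph{link} independently with probability $p$. Two vertices are adjacent in $\G$ if they are linked to a common attribute. We let $n\to\infty$ and allow arbitrary sequences $m=m(n)\ge1$ and $p=p(n)\in(0,1]$. We write whp for ``with probability tending to one''. Limits of quantities that depend on $\G$ are limits in probability.

Let $d(v)$ be the degree of $v$. The edge density, the mean degree and the expected number of isolated vertices are
\[
q=1-(1-p^2)^m,\qquad \bar d=(n-1)q,\qquad \mu=n\bigl(1-p+p(1-p)^{n-1}\bigr)^m .
\]
Our only general assumption is
\begin{equation}\label{mu}
\mu=O(1).
\end{equation}
The connectivity threshold is known for the usual ranges of parameters \cite{Ryb,Singer}. We verify the following form of it in Appendix~B.

\begin{fact}\label{Fconn}
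The probability that $\Gnmp$ is connected is bounded away from zero as $n\to\infty$ if and only if \eqref{mu} holds.
\end{fact}

Let $\G^*$ be the graph induced on the set $\V^*$ of non-isolated vertices. Given $\G$, let $\PP_u$ and $\E_u$ refer to the simple random walk on $\G^*$ started at $u$. Let $\tau$ be the first time by which the walk has visited all of $\V^*$. The cover time is $C(\G^*)=\max_u\E_u\tau$.

\subsection{Main results and related results}

Put $N=n(\bar d+1)$ and $r_k=1-(1-p)^k$. For $\lambda\ge0$ define
\begin{align*}
F(\lambda)&=n\,\E\bigl[e^{-\lambda d(v)}\I\{d(v)>0\}\bigr]\\
&=n\sum_{k=0}^m\binom mk p^k(1-p)^{m-k}\bigl(1-r_k(1-e^{-\lambda})\bigr)^{n-1}-\mu .
\end{align*}
This function decreases from $n-\mu$ to $0$. For fixed $y>0$ and large $n$ let $\lambda_y$ be the solution of $F(\lambda_y)=y$.

\begin{thm}\label{T1}
Assume \eqref{mu}. Then $\G^*$ is connected whp,
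\begin{equation}\label{law}
\max_{u\in\V^*}\ \sup_{t\ge0}\ \bigl|\PP_u\{\tau\le t\}-e^{-F(t/N)}\bigr|\to0,
\end{equation}
and whp $C(\G^*)=(1+o(1))N\lambda_1$.
\end{thm}

By Fact~\ref{Fconn}, the same conclusions hold for $\Gnmp$ conditioned to be connected. When the edge density tends to zero, the answer has a closed form. Define $c$, $\omega$ and $N'$ by
\[
mp(1-e^{-np})=c\ln n,\qquad \omega=(c-1)\ln n,\qquad N'=n^2mp^2+n,
\]
and for $c>1$ put
\[
\xi=\ln\Bigl(1+\frac{c-1}{c}(e^{np}-1)\Bigr),\qquad
\Lambda=\ln\frac{np}{\xi},\qquad
\kappa=\frac{\omega\,\xi}{1-e^{-\xi}} .
\]
We denote Euler's constant by $\gE$.

\begin{thm}\label{T2}
Let $\omega\to\infty$ and $mp^2\to0$.
\begin{itemize}
\item[(i)] Whp $\G$ is connected and $C(\G)=(1+o(1))\Lambda n^2mp^2$.
\item[(ii)] If moreover $mp^2\ln n\to0$, then for every real $x$, uniformly in $u$,
\begin{equation}\label{gumbel}
\PP_u\{\tau\le N'(\Lambda+x/\kappa)\}\to e^{-e^{-x}},
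\end{equation}
and whp
\begin{equation}\label{second}
C(\G)=N'\Bigl(\Lambda+\frac{\gE+o(1)}{\kappa}\Bigr).
\end{equation}
\end{itemize}
\end{thm}

\begin{thm}\label{T3}
Let $np=O(1)$ and $\omega\to\omega_0\in\mathbb R$. Then for every real $x$, uniformly in $u\in\V^*$,
\[
\PP_u\Bigl\{\tau\le N'\Bigl(\ln\ln n+\ln\frac{np}{e^{np}-1}+x\Bigr)\Bigr\}
\to\exp\bigl\{-e^{-\omega_0}\bigl(e^{e^{-x}}-1\bigr)\bigr\}.
\]
\end{thm}

The main theorem of \cite{BJR} is Theorem~\ref{T2}(i) under the additional assumptions $np=\Theta(1)$ and $c=O(1)$, which force $m\asymp n\ln n$. (The parameter $c$ used there differs from ours by a factor $1+O(1/n)$.) The expression $\Lambda$ is due to that paper. Part (ii) is new in their range too. For fixed $c$ and $np$ it reduces the error from $o(n\ln n)$ to $o(n)$. The summand $n$ in $N'$ comes from returns of the walk after two steps and cannot be dropped at this precision.

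Cooper and Frieze \cite{CF07} showed that the Erd\H os--R\'enyi graph with edge probability $c\ln n/n$ has cover time $(1+o(1))\,c\ln\frac{c}{c-1}\,n\ln n$. It was observed in \cite{BJR} that $\Lambda n^2mp^2$ approaches this value as $np\to0$. For fixed $c>1$ it does so as $np\to\infty$ as well, because then $\xi=np-\ln\frac c{c-1}+o(1)$. For example, Nikoletseas, Raptopoulos and Spirakis \cite{NRS} studied mixing and the order of the cover time for $m=n^\alpha$, $0<\alpha\le1$, and $p=4\ln n/m$. For these parameters Theorem~\ref{T2} gives $(4\ln\frac43+o(1))\,n\ln n$.

Our results also refine the Erd\H os--R\'enyi formula. For fixed $n$ and $mp^2$, the law of $\Gnmp$ converges as $m\to\infty$ to that of the Erd\H os--R\'enyi graph with edge probability $1-e^{-mp^2}$, cf.\ \cite{FSS}. We may let $m$ grow arbitrarily fast in Theorem~\ref{T2}. For edge probability $c\ln n/n$ with fixed $c>1$ we obtain Gumbel fluctuations and the cover time
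\[
c\ln\frac{c}{c-1}\;n\ln n+\Bigl(\ln\frac{c}{c-1}+\frac{c\,\gE}{c-1}+o(1)\Bigr)n .
\]

Gumbel fluctuations of $\tau$ are known for tori of dimension at least three \cite{Belius}, for a large class of vertex-transitive graphs \cite{BHT}, and, by recent work of Hartung and Klippel \cite{HK}, for random regular graphs of fixed degree. All these graphs are regular. In our model the last vertices to be visited may come from the far lower tail of the degree distribution, and the degree distribution determines both the scale and the limit law. An equation in the degrees, similar to $F(\lambda)=1$, gives the first order of the cover time of dense graphs of large conductance in \cite{CFP}.

\subsection{Outline of the proof}

As in \cite{BJR,CF07,CF08}, we list the properties of a typical graph (Section~2) and then study the walk on a fixed graph with these properties. We estimate the probability that a bounded set is unvisited by an exponential approximation of the Aldous--Brown type \cite{AB}, with the rate expressed through the Green matrix (Section~4). Factorial moments then show that the number of unvisited vertices is asymptotically Poisson (Section~5). This combination of capacities and factorial moments is also the scheme of \cite{HK}.

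Three further points let us handle all $m$ and $p$. First, we do not count vertices of each degree. We work with the Laplace transform of the degree sequence (Section~3), which by log-convexity is insensitive to relative errors $o(1/\ln n)$ in its argument. Second, a polylogarithmic bound on the relaxation time suffices, because on small balls the transition operator has norm $o(1)$. Third, this bound can be proved by counting cuts when the cliques are small, and by matrix concentration on the set of attributes when they are large (Appendix~A).

\section{Typical graphs}

\subsection{Notation and elementary estimates}

We write $\ell=\ln n$, assume \eqref{mu}, and take $n$ large. The letters $K,K',c'$ denote positive constants that may change from line to line. Let $\B$ be the bipartite graph of links. The neighbourhoods of $v$ and $w$ in $\B$ are $\W(v)$ and $\V(w)$, and their sizes are $k_v$ and $n_w$. Given $k_v$, the degree $d(v)$ has the law ${\rm Bin}(n-1,r_{k_v})$. Put
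\begin{gather*}
d_0=mp\bigl(1-(1-p)^{n-1}\bigr),\qquad d_1=nmp^2,\\
\delta=\min_{v\in\V^*}d(v),\qquad \hat F(\lambda)=\sum_{v\in\V^*}e^{-\lambda d(v)} .
\end{gather*}
We have $d_0\le d_1\asymp d_0\max\{1,np\}$, $q\asymp\min\{1,mp^2\}$ and $r_k\asymp\min\{1,kp\}$. Since $\mu=n(1-d_0/m)^m$ and $d_0/m\le p$,
\begin{equation}\label{d0}
mp\ge d_0\ge(\ell-O(1))/(1+p)\ge\ell/2\qquad\text{if }p\le1/2 .
\end{equation}
In particular $mp\ge1/2$ in all cases. Jensen's inequality gives $y+\mu\ge ne^{-\lambda_y\bar d}$, so
\begin{equation}\label{jensen}
\lambda_y\bar d\ge\ell-O(1)\qquad\text{and}\qquad N\lambda_y\ge n\ell/2 .
\end{equation}

We use three standard tools. For a binomial variable $X$ we have, see \cite{JLR},
\begin{equation}\label{chernoff}
\begin{gathered}
\Pr\{|X-\E X|\ge a\E X\}\le2e^{-a^2\E X/3}\quad(0<a\le1),\\
\Pr\{X\ge s\}\le e^{-3s/4}\quad(s\ge6\E X).
\end{gathered}
\end{equation}
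If $f\ge0$ is a decreasing function of the set of links and $\Gamma\subset\V\times\W$ is fixed, then
\begin{equation}\label{mono}
\E\bigl[f\,\I\{\Gamma\subset\B\}\bigr]\le p^{|\Gamma|}\,\E f .
\end{equation}
Finally, let $J$ be the Laplace transform of a measure on $[0,\infty)$ of mass at most $n$, for example $F$ or $\hat F$. Then $\ln J$ is convex, so for $0\le\eta<1$
\begin{equation}\label{holder}
J((1-\eta)\lambda)\le n^{\eta}J(\lambda)^{1-\eta},\qquad
J((1+\eta)\lambda)\ge n^{-\eta}J(\lambda)^{1+\eta}.
\end{equation}
In particular,
\begin{equation}\label{stable}
J\bigl((1+o(1/\ell))\lambda\bigr)=J(\lambda)+o(1)\qquad\text{whenever }J(\lambda)=O(1).
\end{equation}

We speak of the \emph{dense case} if $\max\{np,d_0\}>\ell^{30}$ and of the \emph{sparse case} otherwise. By passing to subsequences we may assume that the same case holds for all $n$. In the dense case $\bar d\ge c'\ell^{30}$. In the sparse case
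\[
\ell-O(1)\le d_0\le d_1=O(\ell^{60})\qquad\text{and}\qquad \bar d\sim d_1 .
\]
Let $L=\lceil\ln\ell\rceil$. In the sparse case two distinct vertices are \emph{close} if their distance in $\G$ is at most $4L$, and a vertex $v$ is \emph{small} if $d(v)\le\bar d/200$. In the dense case no pair is called close.

Let $E$ be the edge set of $\G$, let $P$ be the transition matrix on $\V^*$, and let $\pi_v=d(v)/(2|E|)$. We use the symmetric matrix $Q$ with entries $\I\{uv\in E\}/\sqrt{d(u)d(v)}$, so that $P^t(u,v)=\sqrt{d(v)/d(u)}\,Q^t_{uv}$. Its eigenvalues are $1=\beta_1\ge\beta_2\ge\dots\ge-1$, with orthonormal eigenvectors $\varphi_1=\sqrt\pi,\varphi_2,\dots$. Put $\gamma=1-\beta_2$. The probability of a return to $v$ after two steps is
\[
h(v)=Q^2_{vv}=\frac1{d(v)}\sum_{u:\,uv\in E}\frac1{d(u)} .
\]

\subsection{Properties of typical graphs}

\begin{lem}\label{Ltyp}
Under \eqref{mu}, whp $\Gnmp$ has the following properties.
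\begin{itemize}
\item[\bf P0] $\G^*$ is connected and $\gamma\ge\ell^{-20}$.
\item[\bf P1] $\bigl|2|E|-n\bar d\,\bigr|\le n^{2/3}\bar d$.
\item[\bf P2] In the dense case $\delta\ge\ell^{29}$.
\item[\bf P3] In the sparse case every $v\in\V^*$ has $d(v)\le36d_1$ and $h(v)\le400/\bar d$. The restriction of $Q$ to the ball of radius $2L$ around $v$ has norm at most $\eps:=(\ln\ell)^{-1/5}$.
\item[\bf P4] For every rational $y>0$ we have $\hat F(\lambda_y)\to y$ and $\lambda_y\delta\to\infty$.
\item[\bf P5] $\sum_{(u,v)\text{ close}}e^{-0.8\lambda_1(d(u)+d(v))}\le n^{-1/2}$.
\item[\bf P6] For every rational $y>0$ we have $\ell\sum_{v\in\V^*}e^{-\lambda_yd(v)}|h(v)-1/\bar d|\to0$.
\end{itemize}
\end{lem}

We prove {\bf P2} and {\bf P4}--{\bf P6} in Section~3, and the other properties in Appendix~A. The following fact is also proved there.

\begin{fact}\label{Floc}
\begin{itemize}
\item[(i)] If $p\le1/2$, then a given vertex $v$ has $k_v\le6mp$ and $d(v)\le36d_1$ with probability $1-O(n^{-2})$.
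\item[(ii)] In the sparse case whp $n_w\le M:=\bar d/\sqrt{\ln\ell}$ for all $w$.
\item[(iii)] In the sparse case whp every ball of radius $4L+1$ in $\B$ contains at most one cycle.
\end{itemize}
\end{fact}

A deterministic sequence of graphs satisfying {\bf P0}--{\bf P6} is called \emph{typical}. Put our random graphs on one probability space. By Lemma~\ref{Ltyp}, every subsequence has a further subsequence that is almost surely eventually typical. Hence a limit that holds along all typical sequences holds in probability, and an inequality that holds eventually along all typical sequences holds whp.

\section{Vertex degrees in $\Gnmp$}

Throughout this section $\sigma=1-e^{-\lambda}$.

\subsection{The Laplace transform of a degree}

We first show that no single vertex contributes much to $\hat F(\lambda_y)$.

\begin{lem}\label{Lflat}
For every fixed $y>0$ we have $F(2\lambda_y)\to0$ and $\lambda_y\sim\lambda_1$.
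\end{lem}

\begin{proof}
Let $\lambda=\lambda_y$. We may pass to subsequences. If $\lambda\to\infty$, then $F(2\lambda)\le e^{-\lambda}y\to0$. So let $\lambda=O(1)$ and put
\[
f_k=n\binom mkp^k(1-p)^{m-k}(1-r_k\sigma)^{n-1}.
\]
Then $\sum_kf_k=y+\mu=O(1)$. Since $1-r_k(1-e^{-2\lambda})\le(1-r_k\sigma)(1-r_k\sigma e^{-\lambda})$ and $\sigma e^{-\lambda}\asymp\lambda$,
\begin{equation}\label{F2}
F(2\lambda)\le\sum_{k\ge1}f_k\,e^{-c'\lambda nr_k}.
\end{equation}
If $\lambda np\to\infty$, this tends to zero because $r_k\ge p$.

It remains to consider $\lambda np\le K$. As $\bar d\le\min\{n,nmp^2\}$, we get $p\to0$ and $mp\to\infty$ from \eqref{jensen}. We have $1-r_{k+1}\sigma\ge(1-r_k\sigma)(1-p\sigma)$ and $1-p\sigma\ge e^{-\lambda p}$. With $k_0=\lfloor e^{-K}mp/8\rfloor$ it follows that
\[
\frac{f_{k+1}}{f_k}\ge\frac{(m-k)p}{k+1}\,e^{-K}\ge2\qquad\text{for }k<2k_0 .
\]
Hence $\sum_{k\le k_0}f_k\le2^{1-k_0}f_{2k_0}\to0$. For $k>k_0$ we have $r_k\ge c'q$, so $\lambda nr_k\to\infty$ uniformly by \eqref{jensen}. Thus the right side of \eqref{F2} tends to zero again.

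By log-convexity, $F((1+a)\lambda_y)\le y^{1-a}F(2\lambda_y)^a\to0$ for fixed $a\in(0,1)$. So $\lambda_{y'}\le(1+a)\lambda_y$ for any fixed $y,y'$ and large $n$, which is the second claim.
\end{proof}

Since $e^{-2\lambda_y\delta}\le\hat F(2\lambda_y)$, Markov's inequality gives $\lambda_y\delta\to\infty$. This is the second part of {\bf P4}.

\subsection{Proof of P2 and P4--P6 in the dense case}

If $np>\ell^{30}$, then $nr_k>\ell^{30}$ for all $k\ge1$. Otherwise $mp\ge d_0>\ell^{30}$. Then $k_v\ge mp/2$ with probability $1-O(n^{-3})$, and on this event $nr_{k_v}\ge c'\min\{n,d_1\}\ge c'\ell^{30}$. By \eqref{chernoff}, with probability $1-O(n^{-3})$ either $k_v=0$ or
\begin{equation}\label{densedeg}
(n-1)r_{k_v}\ge2\ell^{29}\qquad\text{and}\qquad|d(v)-(n-1)r_{k_v}|\le\ell^{-2}(n-1)r_{k_v}.
\end{equation}
This proves {\bf P2}. Consider the sum of independent terms
\[
F_0(\lambda)=\sum_v\I\{k_v>0\}\,e^{-\lambda(n-1)r_{k_v}} .
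\]
Outside an event of probability $O(n^{-2})$ we have, for all $\lambda$,
\begin{equation}\label{sandwich}
F_0((1+\ell^{-2})\lambda)\le\hat F(\lambda)\le F_0((1-\ell^{-2})\lambda).
\end{equation}
Both functions are at most $n$. Taking expectations and using \eqref{stable} and Lemma~\ref{Lflat}, we get $\E F_0(\lambda_y)\to y$ and $\Var F_0(\lambda_y)\le\E F_0(2\lambda_y)\to0$. So $F_0(\lambda_y)\to y$, and {\bf P4} follows from \eqref{sandwich} and \eqref{stable}. The sum in {\bf P5} is empty. Property {\bf P6} follows from {\bf P4}, since $h(v)\le1/\delta$ and $\bar d\ge c'\ell^{30}$.

\subsection{Proof of P4--P6 in the sparse case}

We count the neighbours of $v$ with multiplicities by $\tilde d(v)=\sum_{w\in\W(v)}(n_w-1)$. The attributes contribute to this sum independently, so
\[
\psi(\lambda):=\E e^{-\lambda\tilde d(v)}=\bigl(1-p+p(1-p\sigma)^{n-1}\bigr)^m .
\]
We allow $\lambda=\infty$, reading $e^{-\infty d}$ as $\I\{d=0\}$. The difference $\tilde d(v)-d(v)$ is non-negative and at most the number of $4$-cycles of $\B$ through $v$. In particular $n\psi(\lambda_y)\le y+\mu=O(1)$.

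We claim that, uniformly in $\lambda,\theta\in[0,\infty]$ and $u\ne v$,
\begin{align}
\E e^{-\lambda d(u)-\theta d(v)}&=\bigl(1+O(d_1^2/n)\bigr)\psi(\lambda)\psi(\theta),\label{pair}\\
\E\sum_{(u,v)\text{ close}}e^{-\lambda d(u)-\theta d(v)}&\le n^{1+o(1)}\psi(\lambda)\psi(\theta).\label{close}
\end{align}
Let $f=e^{-\lambda d(u)-\theta d(v)}$, and define $\tilde f$ in the same way using $\tilde d$. Each attribute $w$ contributes to $\tilde f$ an independent factor $(1-a_u)(1-a_v)$, where $0\le a_x\le\I\{x\in\V(w)\}$. Since $\E a_u,\E a_v\le p$ and $\E a_ua_v\le p^2$, we get $\E\tilde f=(1+O(mp^2))\psi(\lambda)\psi(\theta)$. There are at most $nm^2$ possible $4$-cycles through $u$ or $v$, so \eqref{mono} gives $0\le\E f-\E\tilde f\le(d_1^2/n)\E f$. This proves \eqref{pair}.

A close pair is joined in $\B$ by a path of $2j$ links with $j\le4L$. For given ends there are at most $n^{j-1}m^j$ possible paths. By \eqref{mono}, the left side of \eqref{close} is at most $n\sum_{j\le4L}d_1^{\,j}\,\E f$. As $d_1^{4L}=n^{o(1)}$, we obtain \eqref{close}.

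\medskip
\noindent{\it Proof of} {\bf P4} {\it and} {\bf P5}.
The summands of $\hat F(\lambda)$ are $e^{-\lambda d(v)}-\I\{d(v)=0\}$, $v\in\V$. By \eqref{pair}, the covariance of two of them is $O(d_1^2/n)\psi(\lambda)^2$. Hence $\Var\hat F(\lambda_y)\le F(2\lambda_y)+O(d_1^2/n)\to0$, which gives {\bf P4}. Since $\psi(0.8\lambda_1)\le\psi(\lambda_1)^{0.8}=O(n^{-0.8})$, the sum in {\bf P5} has mean at most $n^{-0.6+o(1)}$ by \eqref{close}. Markov's inequality gives {\bf P5}.

\medskip
\noindent{\it Small vertices.}
Choose $\theta$ so that $s:=1-e^{-\theta}=\min\{0.9,\,3/(np)\}$. Then
\[
1-(1-ps)^{n-1}\ge0.9\bigl(1-(1-p)^{n-1}\bigr).
\]
This holds by concavity if $s=0.9$, and because $1-e^{-3}>0.9$ otherwise. So $\psi(\theta)\le e^{-0.9d_0}$. Also $\theta\le3s$, whence $\theta\bar d\le9mp\min\{1,np\}\le15d_0$. Therefore
\[
\I\{v\text{ is small}\}\le e^{\theta\bar d/200}e^{-\theta d(v)},\qquad
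e^{\theta\bar d/200}\psi(\theta)\le e^{-0.8d_0}=O(n^{-0.8}).
\]
We insert this into \eqref{close}, and for $4$-cycles into \eqref{mono} and \eqref{pair}. Markov's inequality yields:
\begin{itemize}
\item[(S1)] whp no two small vertices are close;
\item[(S2)] the sum of $e^{-\lambda_yd(v)}$ over all $v$ with a small neighbour tends to zero;
\item[(S3)] whp no small vertex lies on a $4$-cycle of $\B$.
\end{itemize}
The three expectations are at most $n^{-0.6+o(1)}$, $n^{-0.8+o(1)}$ and $n^{-0.8+o(1)}$, respectively.

\medskip
\noindent{\it Proof of} {\bf P6}.
Fix $v$ and expose $\W(v)$ and the sets $\V(w)$, $w\in\W(v)$. This determines the neighbours of $v$. For a neighbour $u$, let $d'(u)$ count the other vertices that share with $u$ an attribute outside $\W(v)$. Conditionally, $d'(u)$ is distributed as a degree in $\G(n-1,m-k_v,p)$.

Suppose that $k_v\le6mp=o(m)$. Recall that $mp\to\infty$, $mp^2\to0$ and $\bar d\to\infty$. Apply \eqref{chernoff} to the number of attributes of $u$ outside $\W(v)$, and then to $d'(u)$. It shows that $d'(u)/\bar d\to1$ in conditional probability, uniformly in the exposed data. Thus
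\[
\Delta_v=\frac1{d(v)}\sum_{u:\,uv\in E}\min\{1,|d'(u)/\bar d-1|\}
\]
has conditional mean $o(1)$ uniformly. Fact~\ref{Floc}(i) and Markov's inequality give $\sum_{v\in\V^*}e^{-\lambda_yd(v)}\Delta_v\to0$.

By Fact~\ref{Floc}(ii),(iii), whp any two vertices share at most two attributes and $0\le d(u)-d'(u)\le2M$. So if $v$ has no small neighbour, then
\[
|h(v)-1/\bar d|\le(200/\bar d)\,(\Delta_v+2M/\bar d).
\]
For the other vertices we use (S2) and the bound $h(v)\le400/\bar d$ of {\bf P3}. Since $\ell/\bar d=O(1)$, $M/\bar d\to0$ and $\hat F(\lambda_y)\to y$, property {\bf P6} follows.

\subsection{A closed form of the transform}

In this subsection $mp^2\to0$ and $\omega$ is bounded below. Both the dense and the sparse case are allowed. Put
\[
z(\lambda)=mpe^{-np}\bigl(e^{npe^{-\lambda}}-1\bigr),\qquad
\Phi(\lambda)=e^{-\omega}\bigl(e^{z(\lambda)}-1\bigr),\qquad
\tilde F(\lambda)=n\psi(\lambda)-\mu .
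\]
Let $\chi=mp(1-e^{-np\sigma})$, so that $z(\lambda)-\omega=\ell-\chi$. We have
\[
1-(1-p\sigma)^{n-1}=(1+O(p+1/n))(1-e^{-np\sigma})
\]
and $\chi\le\min\{mp,nmp^2\}$. Hence $\ln\psi(\lambda)=-\chi+O(mp^2)$, that is,
\begin{equation}\label{psi}
n\psi(\lambda)=(1+O(mp^2))\,e^{z(\lambda)-\omega}\qquad\text{uniformly in }\lambda\in[0,\infty].
\end{equation}
In particular $\mu\sim e^{-\omega}$, so \eqref{mu} holds.

\begin{lem}\label{Lclosed}
\begin{itemize}
\item[(i)] $\tilde F(\lambda)\le2\Phi(\lambda)$ for all $\lambda\ge0$.
\item[(ii)] If $\omega\to\infty$, then $\lambda_1\sim\Lambda$.
\item[(iii)] If $mp^2\ell\to0$, then $F(\lambda)=\Phi(\lambda)+o(1)$ whenever $\Phi(\lambda)=O(1)$. Moreover, whp $d(v)\ge(1-201/\ell)\tilde d(v)$ for all $v$.
\end{itemize}
\end{lem}

\begin{proof}
Differentiating $\psi$ and using \eqref{psi} and $p\to0$, we find
\[
-\tilde F'(\lambda)\le(1+o(1))\,e^{z(\lambda)-\omega}\,nmp^2e^{-np\sigma-\lambda}=-(1+o(1))\Phi'(\lambda)
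\]
uniformly in $\lambda$. Integration over $[\lambda,\infty)$ gives (i).

Let $\zeta=6mp^2+2\ell^{-2}$. We claim that
\begin{equation}\label{FF}
\tilde F(\lambda)\le F(\lambda)\le(1+o(1))\tilde F((1-\zeta)\lambda)+o(1).
\end{equation}
The first inequality holds because $d(v)\le\tilde d(v)$. In the sparse case the second follows from \eqref{pair} with $\theta=0$. In the dense case we use that, given $k_v$, the variable $\tilde d(v)$ has the law ${\rm Bin}((n-1)k_v,p)$, and that $kp(1-kp)\le r_k\le kp$. By \eqref{chernoff}, \eqref{densedeg} and Fact~\ref{Floc}(i),
\begin{equation}\label{dd}
\Pr\{d(v)\ge(1-\zeta)\tilde d(v)\}=1-O(n^{-2}),
\end{equation}
and \eqref{FF} follows.

If $\omega\to\infty$, then $z(\Lambda)=\omega$ and \eqref{psi} give $\tilde F(\Lambda)\to1$. By \eqref{FF} we have $(1-\zeta)\lambda_2\le\Lambda\le\lambda_{1/2}$, and Lemma~\ref{Lflat} gives (ii). In (iii) we have $\zeta=o(1/\ell)$, so the first claim follows from \eqref{psi}, \eqref{FF} and \eqref{stable}. In the dense case the second claim follows from \eqref{dd}. In the sparse case whp $\tilde d(v)\le d(v)+1$ for all $v$ by Fact~\ref{Floc}(iii), and $\tilde d(v)=d(v)$ for small $v$ by (S3). All other vertices have degree at least $\ell/201$.
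\end{proof}

The next fact is a calculation, which we give in Appendix~B.

\begin{fact}\label{Fcalc}
Let $\omega\to\infty$ and let $x$ be fixed. Then
\begin{itemize}
\item[(i)] $\kappa\Lambda\le\ell$;
\item[(ii)] $\Phi(\Lambda+x/\kappa)\to e^{-x}$;
\item[(iii)] $\kappa\int_{\Lambda+x/\kappa}^\infty\Phi(\lambda)\,d\lambda\le8e^{-x}+o(1)$ if $x\ge0$.
\end{itemize}
\end{fact}

\section{Probability of the first visit}

In this section we fix a typical sequence of graphs. All estimates are uniform in the vertices involved.

\subsection{The expected number of returns}

We measure returns by the Green matrix
\[
Z=\sum_{j\ge2}(1-\beta_j)^{-1}\varphi_j\varphi_j^{\top}.
\]
The entry $Z_{vv}$ plays the role of the expected number of visits to $v$ within the mixing time in \cite{BJR,CF08}.

\begin{lem}\label{Lgreen}
\begin{itemize}
\item[(i)] $\pi_v\le\ell^{-29}$ and $Z_{vv}=1+(1+o(1))h(v)+O(\ell^{-9})$.
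\item[(ii)] For $u\ne v$ we have $Z_{uv}=o(1)$, and $Z_{uv}=O(\ell^{-9})$ unless $u,v$ are close.
\item[(iii)] For each $u$ there is a set $S_u$ of pairwise close vertices such that $P^t(u,v)\le\ell^{-29}$ for all $t\ge0$ and $v\notin S_u$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R=2$ in the dense case and $R=2L$ in the sparse case. Then $Q^R_{vv}\le\ell^{-29}$. In the dense case this is the bound $h(v)\le1/\delta$. In the sparse case {\bf P3} gives $Q^R_{vv}\le\eps^{2L}$, which is smaller than any fixed power of $1/\ell$. Since $R$ is even, $\pi_v\le Q^R_{vv}$. The identity $(1-\beta)^{-1}=\sum_{t<R}\beta^t+\beta^R/(1-\beta)$ and the Cauchy--Schwarz inequality give
\[
\Bigl|Z_{uv}-\sum_{t=0}^{R-1}Q^t_{uv}\Bigr|\le R\sqrt{\pi_u\pi_v}+\gamma^{-1}\sqrt{Q^R_{uu}Q^R_{vv}}=O(\ell^{-9}).
\]

In the dense case $Q_{uv}\le1/\delta$, and $P^t(u,v)\le1/\delta$ for $t\ge1$. This proves the lemma with $S_u=\{u\}$.

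In the sparse case a walk of length $t\le2L$ stays in the ball of radius $2L$ around its starting point. So for these $t$ property {\bf P3} gives $Q^t_{uv}\le\eps^t$, and $Q^t_{vv}\le\eps^{t-2}h(v)$ if $t\ge2$. Also $Q^t_{uv}=0$ if $u\ne v$ are not close. This proves (i) and (ii). For (iii), let $S_u$ be the ball of radius $2L$ around $u$ and let $v\notin S_u$. Then $P^t(u,v)=0$ for $t\le R$. For $t>R$ the spectral expansion gives
\[
P^t(u,v)\le\sqrt{d(v)}\sqrt{Q^R_{uu}Q^R_{vv}}\le6\sqrt{d_1}\,\eps^{2L}\le\ell^{-29}.\qedhere
\]
\end{proof}

Define
\[
\rho_v=\pi_v/Z_{vv},\qquad\rho(A)=\sum_{v\in A}\rho_v,\qquad H(t)=\sum_{v\in\V^*}e^{-t\rho_v}.
\]
Lemma~\ref{Lgreen}(i) and {\bf P1}--{\bf P3} imply
\begin{equation}\label{rho}
N\rho_v=d(v)\bigl(1+1/\bar d-h(v)+o(1/\ell)\bigr)=d(v)\bigl(1+O(1/\ell)\bigr),
\end{equation}
with an absolute constant in the last term. By {\bf P4} and {\bf P5}, uniformly in $t\ge0.81N\lambda_1$,
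\begin{equation}\label{negl}
\max_ve^{-t\rho_v}\to0\qquad\text{and}\qquad\sum_{(u,v)\text{ close}}e^{-t(\rho_u+\rho_v)}\le n^{-1/2}.
\end{equation}

\begin{lem}\label{LH}
If $F(t/N)\to y\in(0,\infty)$, then $t\sim N\lambda_1$ and $H(t)\to y$.
\end{lem}

\begin{proof}
By monotonicity it suffices to consider $t=N\lambda_y$ with rational $y$. The first claim is then in Lemma~\ref{Lflat}. By {\bf P6} there is a set $I\subset\V^*$ such that $\sum_{v\in I}e^{-\lambda_yd(v)}\to0$ and $h(v)-1/\bar d=o(1/\ell)$ uniformly outside $I$. By \eqref{rho}, \eqref{stable} and {\bf P4}, the vertices outside $I$ contribute $y+o(1)$ to $H(t)$. By \eqref{rho} and \eqref{holder}, those in $I$ contribute at most
\[
n^{K/\ell}\Bigl(\sum_{v\in I}e^{-\lambda_yd(v)}\Bigr)^{1-K/\ell}=o(1).\qedhere
\]
\end{proof}

\subsection{Probability that a set is not visited}

Let $\A_t(A)$ be the event that the walk does not visit $A$ during $[0,t]$. We write $\PP_\pi$ and $\E_\pi$ for the stationary walk. The next lemma adapts the exponential approximation of \cite{AB}. For regular expanders see \cite[Theorem~2.3]{HK}.

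\begin{lem}\label{Lavoid}
Fix $k\ge1$. There is $\eta=o(1)$ such that for all $A\subset\V^*$ with $|A|=k$ and all real $t\ge0$
\[
(1-\eta)e^{-(1+\eta)t\rho(A)}\le\PP_\pi\{\A_t(A)\}\le(1+\eta)e^{-(1-\eta)t\rho(A)}.
\]
If $A$ contains no close pair, one can take $\eta=\ell^{-8}$.
\end{lem}

\begin{proof}
Let $\mathcal D(f)=f^\top(I-Q)f$, and let $\alpha$ be the minimum of $\mathcal D(f)$ over unit vectors vanishing on $A$. Then $1-\alpha$ is the largest eigenvalue of the restriction $\bar Q$ of $Q$ to $\V^*\setminus A$. It is also the norm of $\bar Q$, whose entries are non-negative. For every $f$,
\begin{equation}\label{poinc}
(\varphi_1^\top f)^2\le\|f\|^2\le(\varphi_1^\top f)^2+\mathcal D(f)/\gamma .
\end{equation}
So the minimizing unit vector satisfies $(\varphi_1^\top f)^2\ge1-\alpha/\gamma$.

For integer $t$ we have $\PP_\pi\{\A_t(A)\}=\bar\varphi^\top\bar Q^t\bar\varphi$, where $\bar\varphi$ is the restriction of $\varphi_1$ to $\V^*\setminus A$. For even $t$ all terms in the spectral expansion of this expression are non-negative. Using monotonicity for odd $t$, we obtain
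\begin{equation}\label{AB}
(1-\alpha/\gamma)(1-\alpha)^{t+1}\le\PP_\pi\{\A_t(A)\}\le(1-\alpha)^t .
\end{equation}

Let $\alpha'$ be the minimum of $\mathcal D(f)$ over vectors that vanish on $A$ and have $\varphi_1^\top f=1$. By \eqref{poinc},
\[
1/\alpha'\le1/\alpha\le1/\alpha'+1/\gamma .
\]
Write such a vector as $f=\varphi_1-Z^{1/2}x$ with $x\perp\varphi_1$. Then $\mathcal D(f)=\|x\|^2$, and the constraint is that $Z^{1/2}x$ agrees with $\varphi_1$ on $A$. Let $\varphi_A$ and $Z_A$ be the restrictions of $\varphi_1$ and $Z$ to $A$. By Lemma~\ref{Lgreen}, $Z_A=I+o(1)$ is invertible. The solution of least norm therefore gives $\alpha'=\varphi_A^\top Z_A^{-1}\varphi_A$.

The diagonal of $Z_A$ alone would give $\rho(A)$ here. By Lemma~\ref{Lgreen}(ii), $\alpha'=(1+o(1))\rho(A)$, and the relative error is $O(\ell^{-9})$ if $A$ has no close pair. Finally $\alpha'=O(\ell^{-29})$, so $\alpha'/\gamma=O(\ell^{-9})$ and $\alpha=(1+O(\ell^{-9}))\alpha'$. Now apply \eqref{AB} to $\lfloor t\rfloor$.
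\end{proof}

\section{Cover time}

We continue to work with a typical sequence of graphs.

\subsection{The limit law}

Let $U_t$ be the number of vertices of $\V^*$ not visited during $[0,t]$. Suppose that $F(t/N)\to y\in(0,\infty)$. The $k$th factorial moment of $U_t$ under $\PP_\pi$ is the sum of $\PP_\pi\{\A_t(\{v_1,\dots,v_k\})\}$ over ordered $k$-tuples of distinct vertices.

By Lemmas~\ref{LH} and~\ref{Lavoid}, \eqref{negl} and \eqref{holder}, the tuples containing a close pair contribute at most
\[
2k^2n^{-1/2}H((1-o(1))t)^{k-2}\le n^{-1/2+o(1)}.
\]
For any other tuple the probability lies, up to a factor $1+o(1)$, between the two products $\prod_ie^{-(1\pm\ell^{-8})t\rho_{v_i}}$. The sum of either product over all $k$-tuples tends to $y^k$, by Lemma~\ref{LH} and \eqref{stable}. By \eqref{negl}, tuples with a repeated vertex or a close pair contribute $o(1)$ to this sum. So the $k$th factorial moment tends to $y^k$ for every $k$. Hence $U_t$ converges in law to a Poisson variable with mean $y$, and
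\begin{equation}\label{stat}
\PP_\pi\{\tau\le t\}\to e^{-y}.
\end{equation}

Now start the walk at a vertex $u$. Let $T_0=\lceil\ell^{22}\rceil$, and let $T$ be a ${\rm Bin}(T_0,1/2)$ variable independent of the walk. The position at time $T$ has the law $(\frac{I+P}2)^{T_0}(u,\cdot)$. Its density with respect to $\pi$ differs from $1$ by at most $n^2(1-\gamma/2)^{T_0}\le n^{-10}$. So from time $T$ on the walk has the stationary law, up to a factor $1\pm n^{-10}$. Let $\tau'$ be the time this shifted walk needs to cover $\V^*$. Since $\tau\le T_0+\tau'$,
\begin{equation}\label{means}
\E_\pi\tau\le C(\G^*)\le T_0+(1+n^{-10})\E_\pi\tau .
\end{equation}
By \eqref{jensen} we have $T_0=o(N\lambda_1/\ell)$. Therefore \eqref{stable} and \eqref{stat} give
\[
\PP_u\{\tau\le t\}\ge\PP_u\{\tau'\le t-T_0\}\to e^{-y}.
\]

Conversely, if $\tau\le t<\tau'$, then some vertex $v$ is visited before time $T_0$ and is not visited during $[T_0,t]$. Put $t'=(1-\ell^{-8})(t-2T_0)$. Another shift and Lemma~\ref{Lavoid} show that, from any starting point, the walk avoids $v$ for time $t-T_0$ with probability at most $2e^{-t'\rho_v}$. By the Markov property at $T_0$ and Lemma~\ref{Lgreen}(iii),
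\[
\PP_u\{\tau\le t<\tau'\}\le2\sum_{v\in S_u}e^{-t'\rho_v}+2T_0\ell^{-29}H(t').
\]
Here $H(t')\to y$. By \eqref{negl}, the square of the sum over $S_u$ is at most $H(t')\max_ve^{-t'\rho_v}+n^{-1/2}=o(1)$. Hence $\PP_u\{\tau\le t\}\to e^{-y}$ uniformly in $u$. Both functions in \eqref{law} are monotone in $t$, so \eqref{law} follows.

If $mp^2\ell\to0$, then $N'/N=1+o(1/\ell)$. By \eqref{law}, \eqref{stable} and Lemma~\ref{Lclosed}(iii),
\[
\PP_u\{\tau\le N'\lambda\}=e^{-\Phi(\lambda)}+o(1)\qquad\text{whenever }\Phi(\lambda)=O(1).
\]
With Fact~\ref{Fcalc}(ii) this proves \eqref{gumbel}. Under the assumptions of Theorem~\ref{T3} we have $mp^2=O(\ell/n)$. For $\lambda=\ln\ell+\ln\frac{np}{e^{np}-1}+x$ we get $npe^{-\lambda}=(e^{np}-1)e^{-x}/\ell\to0$, and so
\[
z(\lambda)=c\ell\,\frac{e^{npe^{-\lambda}}-1}{e^{np}-1}\to e^{-x}.
\]
This proves Theorem~\ref{T3}.

It remains to estimate the mean. In the setting of Theorem~\ref{T2}(ii) put $Y=\kappa(\tau/N-\Lambda)$. By \eqref{stat}, Lemma~\ref{Lclosed}(iii) and Fact~\ref{Fcalc}(ii), the law of $Y$ under $\PP_\pi$ tends to the standard Gumbel law, whose mean is $\gE$. We need to control both tails of $Y$.

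\subsection{Upper bound}

The union bound, Lemma~\ref{Lavoid} and \eqref{rho} give $\PP_\pi\{\tau>s\}\le2\hat F((1-K/\ell)s/N)$ for all $s\ge0$, with an absolute constant $K$. Thus
\begin{equation}\label{tail}
\E_\pi(\tau-t)_+\le3N\int_{(1-K/\ell)t/N}^\infty\hat F(\lambda)\,d\lambda .
\end{equation}
For $t=N\lambda_1/(1-K/\ell)$ the right side is at most $3N\hat F(\lambda_1)/\delta$, which is $o(N\lambda_1)$ by {\bf P4}. With \eqref{means} we obtain $C(\G^*)\le(1+o(1))N\lambda_1$.

Under the assumptions of Theorem~\ref{T2}(ii) we use the randomness of the graph once more. By \eqref{tail}, Lemma~\ref{Lclosed}(iii) and $\kappa\Lambda\le\ell$, there is an absolute constant $K'$ such that for each fixed $x\ge K'$ whp
\[
\E_\pi(Y-x)_+\le4\kappa\int_{\Lambda+(x-K')/\kappa}^\infty\ \sum_{v\in\V^*}e^{-\lambda\tilde d(v)}\,d\lambda .
\]
The sum under the integral has expectation $\tilde F(\lambda)\le2\Phi(\lambda)$. Fact~\ref{Fcalc}(iii) and Markov's inequality give
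\begin{equation}\label{uppertail}
\Pr\bigl\{\E_\pi(Y-x)_+>e^{-x/2}\bigr\}\le Ke^{-x/2}+o(1).
\end{equation}

\subsection{Lower bound}

By \eqref{stat}, $\E_\pi\tau\ge(1-e^{-y}-o(1))N\lambda_y$ for each $y>0$, and $\lambda_y\sim\lambda_1$. Hence $C(\G^*)\ge(1-o(1))N\lambda_1$. This completes the proof of Theorem~\ref{T1}. Theorem~\ref{T2}(i) follows, since there $\mu\to0$, $N\sim n^2mp^2$ and $\lambda_1\sim\Lambda$.

We turn to the lower tail of $Y$. Let $t\ge0.9N\Lambda$ and $H(t)\ge1$. Lemma~\ref{Lavoid}, \eqref{holder} and \eqref{negl} give, uniformly in such $t$,
\begin{gather*}
\E_\pi U_t\ge(1-K\ell^{-7})H(t),\\
\E_\pi U_t(U_t-1)\le(1+K\ell^{-7})H(t)^2+2n^{-1/2}.
\end{gather*}
By Chebyshev's inequality,
\begin{equation}\label{cheb}
\PP_\pi\{\tau\le t\}=\PP_\pi\{U_t=0\}\le2/H(t)+K\ell^{-7}.
\end{equation}
The function $x\mapsto\ln H(N(\Lambda-x/\kappa))$ is convex. By Lemmas~\ref{Lclosed} and~\ref{LH} and Fact~\ref{Fcalc}(ii), its values at $0$ and $1$ tend to $0$ and $1$. So for large $n$ it is at least $x/2$ for all $x\ge1$. For $10\le x\le\kappa\Lambda$ we may apply \eqref{cheb} with $t=N(\Lambda-x/(10\kappa))$, and we get
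\[
\PP_\pi\{Y\le-x\}\le\PP_\pi\{Y\le-x/10\}\le2e^{-x/20}+K\ell^{-7}.
\]
Since $Y\ge-\kappa\Lambda\ge-\ell$, integration shows that for $x\ge10$
\begin{equation}\label{lowertail}
\E_\pi(-x-Y)_+\le40e^{-x/20}+o(1).
\end{equation}
The convergence in law, together with \eqref{uppertail} and \eqref{lowertail} for arbitrarily large $x$, gives $\E_\pi Y\to\gE$ in probability. Replacing $\E_\pi\tau$ by $C(\G)$ through \eqref{means}, and $N$ by $N'$, causes an error $o(N\Lambda/\ell)=o(N/\kappa)$. This proves \eqref{second} and completes the proof of Theorem~\ref{T2}.

\section{Conclusions}

Whenever $\Gnmp$ is connected with non-vanishing probability, the asymptotic law of the time needed to cover it is determined by the distribution of a single degree. Apart from their effect on the degrees, the cliques are not seen even on the scale of the fluctuations. The only correction from the local structure is the replacement of $n\bar d$ by $n(\bar d+1)$.

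We found the second order term of the mean only above the threshold and for $mp^2\ln n\to0$. It would be interesting to find it for denser graphs, and to obtain a limit law for the giant component when $\mu\to\infty$.

\section*{Appendix}
\appendix

\section{Proof of Lemma~\ref{Ltyp}}

\begin{proof}[Proof of Fact~\ref{Floc}]
(i) By \eqref{d0} and \eqref{chernoff}, $\Pr\{k_v>6mp\}\le e^{-4.5mp}\le n^{-2}$. Given a value $k_v\le6mp$, the degree is binomial with mean at most $6d_1$, and $d_1\ge\ell/2$. Apply \eqref{chernoff} again.

(ii) Let $j=\lfloor M\rfloor-1$, so that $j\ge c'\ell\max\{1,np\}/\sqrt{\ln\ell}$. The probability that some $n_w$ is at least $j+2$ is at most
\[
m\frac{(np)^{j+2}}{j!}\le nd_1\Bigl(\frac{enp}{j}\Bigr)^j\le nd_1\ell^{-j/2}=o(1).
\]

(iii) Suppose that a ball contains two cycles. Take a breadth-first tree of the ball, add two further links of the ball, and delete leaves repeatedly. The result is connected and has minimum degree at least two. It has $s\le16L+6$ links and $s-1$ nodes. It is a subdivision of one of three fixed multigraphs, so there are $O(L^3)$ possible shapes. A shape with $j$ attributes has $s\ge2j$, and its expected number of copies is at most
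\[
n^{s-1-j}m^jp^s=d_1^{\,j}(np)^{s-2j}/n\le n^{-1+o(1)}.\qedhere
\]
\end{proof}

\noindent{\bf P1}
The edge indicators of disjoint pairs are independent, so $\Var|E|\le n^2q+n^3\E r_{k_v}^2$. Since $mp\ge1/2$, we have $\E r_{k_v}^2\le\min\{1,3m^2p^4\}=O(q^2)$. Also $nq\ge1-\mu/n$. Thus $\Var|E|=O(n^3q^2)$, and Chebyshev's inequality gives {\bf P1}.

\medskip
\noindent{\bf P3}
We use only Fact~\ref{Floc} and (S1). The bound on degrees is Fact~\ref{Floc}(i). A small vertex has no small neighbour, so $h(v)\le200/\bar d$ for such $v$. Any other vertex has at most one small neighbour, so $h(v)\le1/d(v)+200/\bar d\le400/\bar d$.

Let $S$ be the ball of radius $2L$ around $v$ in $\G$. The ball of radius $4L+1$ around $v$ in $\B$ contains at most one cycle. So its links can be oriented in such a way that every node has out-degree at most one. Suppose that $u,u'\in S$ share an attribute $w$. At least one of the two links, say $uw$, points to $w$. We then orient the edge $uu'$ from $u$ to $u'$. In this orientation of $\G[S]$ all out-degrees are at most $M$. If $f$ is supported on the vertices of $S$ that are not small, then
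\[
|f^\top Qf|\le2\Bigl(\sum_{u\to u'}\frac{f_u^2}{d(u)}\Bigr)^{1/2}\Bigl(\sum_{u\to u'}\frac{f_{u'}^2}{d(u')}\Bigr)^{1/2}
\le2\Bigl(\frac{200M}{\bar d}\Bigr)^{1/2}\|f\|^2 .
\]
There is at most one small vertex $x$ in $S$. Its row and column form a matrix of norm at most $h(x)^{1/2}=O(\ell^{-1/2})$. So the restriction of $Q$ to $S$ has norm $O((\ln\ell)^{-1/4})\le\eps$.

\medskip
\noindent{\bf P0}
If $mp^2>3\ell$, then $n^2(1-q)\to0$ and whp $\G$ is complete. So let $mp^2\le3\ell$. By \eqref{chernoff}, whp
\begin{equation}\label{mult}
|\W(u)\cap\W(v)|\le18\ell\qquad\text{for all }u\ne v .
\end{equation}

{\it Case} (1): $np>\ell^2$. Here $m\le n^2$, so whp $np/2\le n_w\le2np$ for all $w$. We use the matrix Chernoff inequality \cite[Theorem~1.1]{Tropp} in the following form. Consider a sum of independent positive semidefinite operators of norm at most one on a $j$-dimensional space. If its expectation has least eigenvalue at least $\nu$, then the sum has least eigenvalue at least $\nu/2$ with probability at least $1-je^{-\nu/8}$.

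Let $\mathcal H\subset\mathbb R^{\W}$ be the space of vectors with zero sum. Let $\Pi_v$ be the orthogonal projection onto the vectors of $\mathcal H$ supported on $\W(v)$. These projections are independent. For $m\ge2$, symmetry shows that $\E\Pi_v$ acts on $\mathcal H$ as the scalar $\E(k_v-1)_+/(m-1)$. This scalar is at least $p/2$. Indeed, $\E(k_v-1)_+\ge mp-1\ge mp/2$ if $p\le1/2$, by \eqref{d0}. For $p>1/2$ we use $\E(k_v-1)_+\ge(m-1)p^2$, obtained by restricting to the event that $v$ has a given attribute. So whp
\begin{equation}\label{proj}
\sum_v\|\Pi_vg\|^2\ge\frac{np}4\|g\|^2\qquad\text{for all }g\in\mathcal H .
\end{equation}
For $m=1$ this is trivial.

Let $f$ be a function on $\V^*$ and let $g(w)$ be its average over $\V(w)$. After subtracting a constant from $f$ we have $g\in\mathcal H$. Put
\[
\Sigma=\sum_w\sum_{v\in\V(w)}(f(v)-g(w))^2=\sum_w\frac1{n_w}\sum_{\{u,v\}\subset\V(w)}(f(u)-f(v))^2 .
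\]
For each $v$ we have $\sum_{w\in\W(v)}(f(v)-g(w))^2\ge\|\Pi_vg\|^2$. So \eqref{proj} gives $\|g\|^2\le4\Sigma/(np)$, and
\[
\sum_vk_vf(v)^2=\Sigma+\sum_wn_wg(w)^2\le9\Sigma .
\]
Using $d(v)\le2np\,k_v$ and then \eqref{mult}, we obtain
\[
\sum_vd(v)f(v)^2\le18np\,\Sigma\le648\,\ell\sum_{uv\in E}(f(u)-f(v))^2 .
\]
By the variational formula for the spectral gap, $\gamma\ge1/(648\ell)$. In particular $\G^*$ is connected.

\smallskip
{\it Case} (2): $np\le\ell^2$. Here $d_0\ge\ell-O(1)$ by \eqref{d0}. Put $a=1-p$ and take $S\subset\V$ of size $1\le s\le n/2$. The number $X_S$ of attributes linked both to $S$ and to its complement has the law ${\rm Bin}(m,b)$, where $b=(1-a^s)(1-a^{n-s})$. Let $g=-\ln(1-b)$ and $\nu=mg$. Since $a^s\le1-b\le2a^s$, we have $sp-\ln2\le g\le2sp\le\ell^2$. We claim that
\begin{equation}\label{nu}
\nu\ge sd_0/4\quad\text{for }s\le n/2,\qquad\nu\ge(1-\ell^{-2})sd_0\quad\text{for }s\le n^{0.9}.
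\end{equation}
By concavity, $1-a^{n-s}\ge\frac{n-s}{n-1}(1-a^{n-1})$. For $sp\le1$ we also have $1-a^s\ge sp(1-sp/2)$, and both bounds follow from $g\ge b$. For $sp>1$ only the first bound is relevant, and it follows from $g\ge sp/4$.

Let $\eta=\ell^{-4}$. Since $mb\le\nu$,
\[
\Pr\{X_S\le\eta\nu\}\le\sum_{i\le\eta\nu}\frac{\nu^i}{i!}e^{-\nu+ig}
\le e^{-\nu(1-\eta g-\eta\ln(e/\eta))}\le e^{-\nu(1-2\ell^{-2})}.
\]
Multiply this by $\binom ns\le(en/s)^s$ and use \eqref{nu}. For $s>n^{0.9}$ the product is at most $(Kn^{-0.1})^s$. For $s\le n^{0.9}$ it is at most $(K/s)^s$, and at most $(K/n)^s$ if $d_0\ge2\ell$. Put $s_0=1$ if $d_0\ge2\ell$ and $s_0=\ell$ otherwise. Summing over $s$, we see that whp $X_S\ge\ell^{-4}|S|d_0/4$ for all $S$ with $s_0\le|S|\le n/2$.

Let $\vol(S)=\sum_{v\in S}d(v)$, and let $\partial S$ be the set of edges leaving $S$. Fact~\ref{Floc}(i) gives $\vol(S)\le K\ell^2d_0|S|$, and \eqref{mult} gives $|\partial S|\ge X_S/(18\ell)$. Hence
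\begin{equation}\label{cond}
|\partial S|\ge c'\ell^{-7}\vol(S)
\end{equation}
whenever $s_0\le|S|\le n/2$.

Now let $S\subset\V^*$ have $0<|S|<s_0$. Then $d_0<2\ell$, we are in the sparse case, and $\vol(S)\le K\ell^4$. By {\bf P3}, the component $D$ of any $v\in\V^*$ satisfies $d(v)/\vol(D)\le Q^{2L}_{vv}\le\eps^{2L}$. So $\vol(D)$ exceeds any fixed power of $\ell$, and $S$ is not a union of components. Thus $|\partial S|\ge1$ and \eqref{cond} holds again.

Every cut of $\V^*$ has a side with at most $n/2$ vertices. So the conductance $\phi=\min_S|\partial S|/\min\{\vol(S),\vol(\V^*\setminus S)\}$ is at least $c'\ell^{-7}$. Hence $\G^*$ is connected, and the inequality $\gamma\ge\phi^2/2$ of \cite{SJ} gives {\bf P0}.

\section{Proof of Facts~\ref{Fconn} and~\ref{Fcalc}}

\begin{proof}[Proof of Fact~\ref{Fconn}]
Assume \eqref{mu}. The events $\{d(v)>0\}$ are increasing in the independent links, so they are positively correlated \cite{Harris}. Thus $\G=\G^*$ with probability at least $(1-\mu/n)^n\ge c'$, and {\bf P0} applies.

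Suppose instead that $\mu\to\infty$ along a subsequence. Then $d_0\le\ell$. With $a=1-p$, two given vertices are both isolated with probability
\[
(a^2+2pa^{n-1})^m\le(\mu/n)^2\exp(2mp^2a^{n-3}).
\]
Since $1-a^{n-1}\ge(n-2)pa^{n-3}$, we have $mp^2a^{n-3}\le d_0/(n-2)\to0$. By Chebyshev's inequality, whp there is an isolated vertex along this subsequence.
\end{proof}

\begin{proof}[Proof of Fact~\ref{Fcalc}]
(i) Write $s=npe^{-\lambda}$ and $g(s)=s/(1-e^{-s})$, so that $(1+s)/2\le g(s)\le1+s$. Differentiation in $\lambda$ gives $z'=-zg(s)$ and $z''=(1+s)|z'|$. At $\lambda=\Lambda$ we have $s=\xi$, $z=\omega$ and $z'=-\kappa$. By convexity, $\kappa\Lambda\le z(0)-z(\Lambda)=\ell$.

(ii) We have $(1+\xi)/\kappa\le2/\omega\to0$. So on the interval $|\lambda-\Lambda|\le|x|/\kappa$ we have $s\sim\xi$, and $\ln|z'|$ varies by $o(1)$. Hence $z(\Lambda+x/\kappa)=\omega-x+o(1)$, which gives (ii).

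(iii) For $\lambda\ge\Lambda$ we have $e^s-1=(z/\omega)(e^\xi-1)$ with $z\le\omega$. So $\xi\le s+\ln(\omega/z)$ and $g(\xi)\le2g(s)(1+\ln(\omega/z))$. Taking $z$ as the variable of integration and using $\kappa=\omega g(\xi)$, we get
\[
\kappa\int_{\Lambda+x/\kappa}^\infty\Phi(\lambda)\,d\lambda
\le2\omega e^{-\omega}\int_0^{z(\Lambda+x/\kappa)}\frac{e^z-1}{z}\Bigl(1+\ln\frac\omega z\Bigr)dz .
\]
The range $z\le\omega/2$ contributes at most $4\omega^2e^{-\omega/2}=o(1)$. The remaining range contributes at most $8e^{z(\Lambda+x/\kappa)-\omega}=8e^{-x}+o(1)$.
\end{proof}

\end{document}
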